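# Absence of a finite-time transition in sliding incommensurate chains

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of the undamped Frenkel-Kontorova model have suggested that a floating incommensurate chain, once set in motion, becomes pinned at a finite time. We prove that the infinite chain has no such transition, and we find the exact condition for conservation of its generalized angular momentum (GAM). For every irrational spacing, every coupling and every nonzero initial velocity, the GAM is conserved forever if the static modulation function is continuous, and starts to decay at once if it is not. An analytic modulation function stays analytic for all times. In floating chains of $N$ particles both observed critical times diverge with $N$, at least logarithmically in the analytic case, and the growth of the largest discontinuity cannot become first order. For the golden mean, weak coupling $\lambda$ and almost every velocity, frictionless sliding lasts at least a time of order $\lambda^{-2}$, up to a logarithm.

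## 1. Introduction

A harmonic chain on a rigid sinusoidal substrate, the Frenkel-Kontorova (FK) model [1,2], is the standard setting for friction between incommensurate surfaces. Its ground state is described by a modulation function, which is continuous at weak coupling $\lambda$ and discontinuous at strong coupling. The change, at $\lambda_c$, is the Aubry transition from a floating to a pinned state [3,4]. Shinjo and Hirano predicted that an undamped floating chain could slide indefinitely [5]. Later work showed that sliding excites phonons through parametric resonances and studied the resulting friction numerically [6–8].

Consoli, Knops and Fasolino introduced the GAM and proposed its conservation as a test for floating [9]. In [10] they derived the conservation law from analyticity of the time-dependent modulation function. They also reported that, for $\lambda<\lambda_c$, a moving chain loses analyticity at a time $t_{c1}$ and loses the conservation law at a later time $t_{c2}$. They interpreted this as a dynamical Aubry transition. They left open whether it is first order and whether the two times merge as $N\to\infty$. We know of no later work that settles these questions.

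In this work we replace the sufficient condition of [10] by a necessary and sufficient one, which involves only the ground state. In the infinite chain the two critical times are both infinite in the floating phase and both zero in the pinned phase. The only transition is therefore the static one.

After describing the model, we show that analyticity persists (Theorem 1) and derive the criterion for conservation (Theorem 2, the main result). We then treat finite chains and the order of the transition (Theorem 3). Finally we bound from below the lifetime of frictionless sliding at weak coupling (Theorem 4).

## 2. The static model

With unit spring constant and unit substrate period, the potential energy is

$$
\mathcal V=\sum_n\Big[\tfrac12(u_{n+1}-u_n-l)^2+\frac{\lambda}{2\pi}\sin 2\pi u_n\Big].\tag{1}
$$

We use the angles $y_n=2\pi u_n-\pi/2$ and set

$$
q=2\pi l,\qquad K=2\pi\lambda>0,\qquad \kappa=\sqrt K,\qquad
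\Delta U(\theta)=U(\theta+q)+U(\theta-q)-2U(\theta).
$$

A configuration is *minimal* if no displacement of finitely many particles lowers its energy. This notion does not depend on the value of $l$ in (1). We use three facts from Aubry-Mather theory [3,11,12].

1. For irrational $l$ there is a strictly increasing, right-continuous function $h$, with $h(\theta+2\pi)=h(\theta)+2\pi$, such that $y_n=h(\theta+nq)$ is minimal for every $\theta$. In particular,
$$
\Delta h+K\sin h=0.\tag{2}
$$
2. For $l=M/N$ in lowest terms, a ground state of the periodic chain $y_{n+N}=y_n+2\pi M$ is minimal, and its points are ordered modulo $2\pi$ like the points $nq$. It is thus described by a nondecreasing solution of (2) that is constant on each cell $[2\pi k/N,2\pi(k+1)/N)$.
3. The difference of two minimal configurations changes sign at most once.

We call $h$ the modulation function. The function used in [10] is $h-\theta$, rescaled and with its mean removed. For irrational $l$, the chain is *floating* if $h$ is continuous and *pinned* otherwise.

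For Diophantine $l$ and small $K$, the KAM theorem shows that $h$ is analytic, and that $h-\theta$ minus its mean is $O(K)$ on any fixed complex strip [13]. For $K\ge63/64$, $h$ is discontinuous [14]. For the golden mean the numerical threshold is $\lambda_c=0.154\ldots$, but our results do not depend on its location.

Simulations use rational approximants, so we need to know how large their steps are.

**Lemma.** *Let $l$ be irrational and let $h$ be continuous, with modulus of continuity $\varpi$. If $|M-Nl|\le1/N$, as for continued-fraction approximants, every step of a periodic ground state of spacing $M/N$ is at most $\varpi(6\pi/N)$.*

*Proof.* Write the periodic ground state as $y_n=h(\theta_n+nq)$. Then $\theta_{n+N}=\theta_n+\beta$, where $\beta=2\pi M-Nq$ and $0<|\beta|\le2\pi/N$. Take $\beta>0$; the other case is symmetric.

Suppose that $\theta_{n+1}<\theta<\theta_n$ for some $n$ and $\theta$. Then $y_k-h(\theta+kq)$ is negative as $k\to-\infty$, positive at $k=n$ and negative at $k=n+1$. This contradicts fact 3, so $\theta_n$ is monotone.

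The $N$-periodic sequence $\epsilon_n=\theta_n-\theta_0-n\beta/N$ therefore satisfies $|\epsilon_n|\le\beta$. Since $y_n=h(\theta_0+2\pi nM/N+\epsilon_n)$, the arguments of $h$ for adjacent cells differ by at most $2\pi/N+2\beta\le 6\pi/N$. ∎

## 3. The dynamical model

As in [7,9,10], the chain starts from its ground state and every particle has velocity $P_0$. Put $v=2\pi P_0$. The motion is $y_n(t)=U(nq,t)$, where

$$
\ddot U=\Delta U+K\sin U,\qquad U(\cdot,0)=h,\qquad \dot U(\cdot,0)=v.\tag{3}
$$

We take $t\ge0$ throughout.

The function $F=U-\theta$ is periodic. Let $\mathcal B$ be the Banach algebra of periodic right-continuous functions of bounded variation, with norm $\sup|F|+\operatorname{Var}F$. The right side of (3) is an entire function of $F\in\mathcal B$. On real functions it grows at most linearly, because $\operatorname{Var}\sin(\theta+F)\le2\pi+\operatorname{Var}F$. Hence (3) has a unique solution in $\mathcal B$ for all times, and the solution is real analytic in $t$.

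This covers floating, pinned and finite chains together. For a finite chain, $U$ remains a step function.

The Fourier coefficient $F_j$ is the amplitude of the phonon with wave vector $jq$. Up to a constant factor, the GAM of [9,10] is

$$
G=\dot F_0-i\sum_j j\,F_{-j}\dot F_j ,\tag{4}
$$

where the terms $j$ and $-j$ are summed together. Initially $G=v$.

We denote the jumps of $U$ and their midpoints by

$$
\delta(\theta,t)=U(\theta,t)-U(\theta-0,t),\qquad m(\theta,t)=\tfrac12\,[U(\theta,t)+U(\theta-0,t)].
$$

The largest discontinuity is $D(t)=\max_\theta|\delta(\theta,t)|$, and $D_0=D(0)$. Sums over $\theta$ run over one period, and $\|\delta\|_p$ is the corresponding $\ell^p$ norm. Since $h$ is monotone,

$$
\|\delta(0)\|_p^p\le2\pi D_0^{\,p-1}.\tag{5}
$$

## 4. Persistence of the modulation function

We first show that the motion cannot destroy continuity or analyticity. Persistence of analyticity is known for nonlinear wave equations [15,16]. For the chain, a positivity property gives an explicit rate.

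**Theorem 1.** *If $h$ has modulus of continuity $\varpi$, then $U(\cdot,t)$ has modulus of continuity at most $e^{\kappa t}\varpi$. If $h$ is analytic, with $|h'|\le H$ for $|\operatorname{Im}\theta|<\rho_0$, then at every time $U(\cdot,t)$ is analytic in the strip*

$$
|\operatorname{Im}\theta|<\rho(t)=\min(\rho_0,\;H^{-1}e^{-\kappa t}),
$$

*and $|F_j(t)|\le4/(e^{\rho(t)|j|}-1)$ for $j\ne0$.*

*Proof.* The solution of $\ddot\eta-\Delta\eta=\Phi$ with zero initial data is $\eta(t)=\int_0^tS(t-s)\Phi(s)\,ds$, where

$$
S(t)\Phi(\theta)=\sum_n s_n(t)\,\Phi(\theta+nq),\qquad s_n(t)=\int_0^tJ_{2|n|}(2s)\,ds .
$$

Indeed, $\sum_ns_n(t)e^{ink}=\sin(\omega t)/\omega$ with $\omega=2|\sin(k/2)|$. Cooke's inequality states that $\int_0^xJ_\nu(s)\,ds>0$ for $x>0$ and $\nu>-1$ [17]. Thus $s_n\ge0$ and $\sum_n s_n=t$. It follows that $\|S(t)\|\le t$ in the supremum norm and in every $\ell^p$ norm.

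Let $\xi$ be either the jump function $\delta$ or a difference $U(\theta+\epsilon,t)-U(\theta,t)$. Then

$$
\ddot\xi=\Delta\xi+W\xi,\qquad |W(\theta,t)|\le K.\tag{6}
$$

By (2) and (3), $\dot\xi(0)=0$ and $\Delta\xi(0)=-W(0)\xi(0)$. Therefore

$$
\xi(t)-\xi(0)=\int_0^tS(t-s)\,[W(s)\xi(s)-W(0)\xi(0)]\,ds .\tag{7}
$$

Taking norms gives

$$
\|\xi(t)\|\le\|\xi(0)\|+K\int_0^t(t-s)\big(\|\xi(s)\|+\|\xi(0)\|\big)\,ds .
$$

Comparison with the corresponding integral equation yields

$$
\|\xi(t)\|\le(2\cosh\kappa t-1)\,\|\xi(0)\|\le e^{\kappa t}\|\xi(0)\|.\tag{8}
$$

This proves the first claim.

For the second, fix $T$ and put $\rho=\rho(T)$. Solve (3) locally in time in the algebra of bounded periodic analytic functions on $|\operatorname{Im}\theta|<\rho$. For real $\theta$ and real $|\zeta|<\rho$, set

$$
\xi=U(\theta+i\zeta,t)-U(\theta,t),\qquad X(t)=\sup_\theta|\xi| .
$$

Then $X(0)\le X_0:=H\rho\le e^{-\kappa T}$. For real $U$ one has $|\sin(U+\xi)-\sin U|\le\sinh|\xi|$, so the argument leading to (7) gives

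$$
X(t)\le X_0+K\int_0^t(t-s)\,[\sinh X(s)+\sinh X_0]\,ds .
$$

The function $Y(t)=4\operatorname{artanh}\big(e^{\kappa t}\tanh(X_0/2)\big)$ satisfies $\ddot Y=K\sinh Y$, $Y(0)=2X_0$ and $\dot Y(0)>0$. Since $\sinh(Y-X_0)+\sinh X_0\le\sinh Y$, the function $Y-X_0$ satisfies the reverse integral inequality. Hence

$$
X(t)\le Y(t)\le4\operatorname{artanh}\tfrac12=2\ln3\qquad(t\le T).
$$

The solution is bounded on the real axis, so it stays bounded on the strip and continues up to time $T$.

Finally, $h'$ has mean one, so $H\ge1$ and $\rho\le1$. Thus $|F(\theta+i\zeta)-F(\theta)|<4$. The Fourier coefficients of this difference are $F_j(e^{-j\zeta}-1)$, which gives the stated bound. ∎

In [9] a finite critical time was attributed to the harmonics of an unstable phonon, whose series was estimated to stop converging at a threshold amplitude. Theorem 1 shows that this does not happen. A growing phonon can narrow the strip but cannot close it.

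## 5. The GAM and the gaps of the modulation function

We now find exactly when the GAM is conserved.

**Theorem 2.** *Let $l$ be irrational, $K>0$ and $v\ne0$.*

*(a) If $h$ is continuous, then $G(t)=v$ for all $t$.*

*(b) If $h$ is discontinuous, then*

$$
G(t)=v\Big(1-\frac{\Gamma}{4\pi}t^2\Big)+O(t^3),\qquad
\frac{D_0^4}{12\pi}\le\Gamma\le\frac{\pi K D_0^2}{6},\tag{9}
$$

*where $\Gamma$ depends only on the ground state. The GAM is not constant on any time interval, and $U(\cdot,t)$ is discontinuous at all times outside a discrete set.*

*Proof.* For $A\in\mathcal B$, let $\bar A$ be the average of its left and right limits. By the Dirichlet-Jordan theorem, the symmetric partial Fourier sums of $A$ converge boundedly to $\bar A$ [18]. For $A,B\in\mathcal B$, dominated convergence then gives

$$
\frac1{2\pi}\oint\bar A\,dB=-i\sum_j j\,A_jB_{-j}.\tag{10}
$$

The left side shows that this bilinear form is bounded on $\mathcal B$. The right side shows that it is antisymmetric. It also shows that the form vanishes for $A=\Delta B$, because the Fourier multiplier of $\Delta$ is even in $j$.

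In particular the series (4) converges, and

$$
G=\frac1{2\pi}\oint\overline{\dot U}\,dU .\tag{11}
$$

For smooth $U$ this is Poincaré's integral invariant of a closed curve of states, taken per particle.

We may differentiate (11), since the form is bounded. The term $\oint\overline{\dot U}\,d\dot U$ vanishes by antisymmetry. The elastic term $\oint\overline{\Delta F}\,(d\theta+dF)$ also vanishes. Thus

$$
\dot G=\frac1{2\pi}\oint\overline{\ddot U}\,dU=\frac K{2\pi}\oint\overline{\sin U}\,dU .\tag{12}
$$

We use the chain rule for functions of bounded variation [19]. It says that the measure $d(e^{iU})$ equals $ie^{iU}dU$ away from the jumps, and has mass $2ie^{im}\sin(\delta/2)$ at each jump. Its total mass is zero. At a jump, $\overline{e^{iU}}=e^{im}\cos(\delta/2)$. Consequently,

$$
\oint\overline{e^{iU}}\,dU=-\sum_\theta\chi(\delta)\,e^{im},\qquad
\chi(\delta)=2\sin\frac\delta2-\delta\cos\frac\delta2 .\tag{13}
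$$

Since $\chi'(\delta)=\frac\delta2\sin\frac\delta2$, we have $|\chi(\delta)|\le|\delta|^3/12$. Equations (12) and (13) give the exact balance law

$$
\boxed{\;\dot G=-\frac K{2\pi}\sum_\theta\chi(\delta)\sin m\;}\tag{14}
$$

Only the jumps contribute. Combining (14) with (5) and with (8) for $p=3$, we obtain

$$
|G(t)-v|\le\frac{\kappa}{36}\,D_0^2\,e^{3\kappa t}.\tag{15}
$$

This proves (a). So far we have not used the irrationality of $l$.

For (b), equations (2) and (3) give $\ddot U=0$ and $\partial_t^3U=Kv\cos h$ at $t=0$. By (12) and (13), $\dot G(0)=0$ and

$$
\ddot G(0)=\frac{Kv}{2\pi}\oint\overline{\cos h}\,dh=-\frac{v}{2\pi}\Gamma,\qquad
\Gamma=K\sum_\theta\chi(\delta)\cos m .
$$

In the rest of this computation, $\delta$ and $m$ refer to $h$. The upper bound in (9) follows from (5).

The terms of $\Gamma$ can have either sign, but the equilibrium condition fixes the sign of their sum. Taking the jump of (2) at $\theta$ gives

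$$
\Delta\delta+2K\cos m\,\sin\frac\delta2=0 .
$$

Since $h$ is strictly increasing, $0\le\delta\le D_0<2\pi$. On this range we can write

$$
\chi(\delta)=2\sin\frac\delta2\;\phi(\delta),\qquad
\phi(\delta)=1-\frac\delta2\cot\frac\delta2=\frac{\delta^2}{12}+\frac{\delta^4}{720}+\cdots ,
$$

where all the coefficients of the series are positive. Therefore $\Gamma=-\sum_\theta\phi(\delta)\Delta\delta$. This sum converges absolutely, and summation by parts gives

$$
\Gamma=\sum_\theta\big[\delta(\theta+q)-\delta(\theta)\big]\big[\phi(\delta(\theta+q))-\phi(\delta(\theta))\big].\tag{16}
$$

Every term is now nonnegative.

Let the largest jump be at $\theta_0$, and put $\delta_n=\delta(\theta_0+nq)$. These points are distinct modulo $2\pi$, so $\sum_n\delta_n\le2\pi$ and $\delta_n\to0$ in both directions. Keeping only this orbit in (16), and only the first term of $\phi$, gives

$$
12\,\Gamma\ge\sum_n(\delta_{n+1}-\delta_n)^2(\delta_{n+1}+\delta_n).
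$$

By the Cauchy-Schwarz inequality,

$$
2D_0^2\le\sum_n|\delta_{n+1}^2-\delta_n^2|\le(12\,\Gamma)^{1/2}(4\pi)^{1/2}.
$$

This is the lower bound in (9).

Finally, $G(t)$ and $\delta(\theta_0,t)$ are real analytic in $t$. The first is not constant and the second is not identically zero, which proves the remaining claims. ∎

No smallness or Diophantine condition has been used. Part (a) applies even at $\lambda_c$, provided $h$ is continuous there.

The criterion also holds for scalar FK lattices in any dimension with finitely many attractive harmonic couplings, when $h$ is strictly increasing. In that case $\Delta$ is a positive combination of second differences, and we assume that at least one of their shifts is an irrational multiple of $2\pi$. Continuous functions form a closed subalgebra of $\mathcal B$, so continuity persists. Equation (14) is unchanged, and $\Gamma$ is the same positive combination of sums of the form (16).

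## 6. Finite chains and the order of the transition

For a chain of $N$ particles, let $U_k$ be the value of $U$ on the $k$-th cell. Let $\tilde F_j$ be the discrete Fourier coefficients of $U_k-2\pi k/N$. The GAM computed in [9,10] is

$$
G_N=\dot{\tilde F}_0-i\sum_{|j|<N/2}j\,\tilde F_{-j}\dot{\tilde F}_j .
$$

For even $N$ we omit the zone-boundary term, which is purely imaginary.

Given a threshold $\epsilon$, let $t_{c1}(\epsilon)$ and $t_{c2}(\epsilon)$ be the first times at which $D$ and $|G_N-v|$, respectively, exceed $\epsilon$. The largest discontinuity used in [10] differs from $D/2\pi$ by at most $1/N$.

**Theorem 3.** *Start a periodic chain from its ground state, with any velocity. For $0<\epsilon\le\kappa$,*

$$
t_{c1}(\epsilon)\ge\frac1\kappa\ln\frac{\epsilon}{D_0},\qquad
t_{c2}(\epsilon)\ge\frac1{2\kappa}\ln\frac{\epsilon}{\kappa D_0}.\tag{17}
$$

*Consequently both times tend to infinity along the continued-fraction approximants of any floating chain. If $h$ is Hölder continuous with exponent $\alpha$ (so $\alpha=1$ in the analytic phase), then*

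$$
t_{c1}\ge\frac{\alpha\ln N}{\sqrt{2\pi\lambda}}-C,\qquad
t_{c2}\ge\frac{\alpha\ln N}{2\sqrt{2\pi\lambda}}-C ,
$$

*with $C$ independent of $N$ and $v$. Moreover, there is a constant $A$, depending only on $K$, such that whenever $D_0\le\epsilon'<\epsilon$ and $t_{c1}(\epsilon')$ is finite,*

$$
t_{c1}(\epsilon)-t_{c1}(\epsilon')\ge\frac1\kappa\ln\frac{\epsilon}{A\epsilon'} .\tag{18}
$$

*Proof.* The bound on $t_{c1}$ is (8). For $t_{c2}$ we compare $G_N$ with the quantity (11), which obeys (15). For a step function, with $\vartheta_j=2\pi j/N$,

$$
G=\frac1{4\pi}\sum_k\dot U_k(U_{k+1}-U_{k-1})
=\dot{\tilde F}_0-\frac{iN}{2\pi}\sum_{|j|<N/2}\sin\vartheta_j\,\tilde F_{-j}\dot{\tilde F}_j .
$$

The expression for $G_N$ is the same with $\vartheta_j$ in place of $\sin\vartheta_j$.

On $[0,\pi]$ one has $0\le\vartheta-\sin\vartheta\le\pi\sin^2(\vartheta/2)$. Indeed, the difference of the last two expressions vanishes at both ends, and its derivative $\sin\vartheta\,[\pi/2-\tan(\vartheta/2)]$ changes sign once, from positive to negative. Parseval's identity and the Cauchy-Schwarz inequality then give

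$$
|G_N-G|\le\tfrac18\,\|\delta\|_2\,\|\dot\delta\|_2 .
$$

Now differentiate (7). The operator $\dot S(t)$ has multiplier $\cos\omega t$, so it is a contraction on $\ell^2$. With (8), this gives

$$
\|\dot\delta(t)\|_2\le2\kappa\sinh(\kappa t)\,\|\delta(0)\|_2\le\kappa e^{\kappa t}\|\delta(0)\|_2 .
$$

Using (5) and (15), we find

$$
|G_N(t)-v|\le\frac{\pi\kappa}{4}D_0e^{2\kappa t}+\frac{\kappa}{36}D_0^2e^{3\kappa t}.
$$

The right side is less than $\epsilon$ while $D_0e^{2\kappa t}\le\epsilon/\kappa\le1$. This proves (17). The Lemma gives $D_0\le\varpi(6\pi/N)$, and the statements about large $N$ follow.

For (18), put $t_1=t_{c1}(\epsilon')$ and use the supremum norm. On $[0,t_1]$, equation (6) gives $\|\ddot\delta\|\le(4+K)\epsilon'$. It follows that $\|\dot\delta(t_1)\|\le(4+K)\epsilon'$: use $\dot\delta(0)=0$ if $t_1\le1$, and Taylor's formula on $[t_1-1,t_1]$ otherwise.

The function $\eta(s)=\delta(t_1+s)-\delta(t_1)$ solves $\ddot\eta-\Delta\eta=W\eta+(\Delta+W)\delta(t_1)$. The comparison used for (8) gives

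$$
\|\eta(s)\|\le(4+K)\epsilon'\Big[\frac{\sinh\kappa s}{\kappa}+\frac{\cosh\kappa s-1}{K}\Big].
$$

Hence $D(t_1+s)\le A\epsilon'e^{\kappa s}$, with $A=1+\frac12(4+K)(\kappa^{-1}+K^{-1})$. ∎

In [10], the exponents fitted to the growth of the largest discontinuity increased with $N$, which suggested a first-order limit. Equation (18) excludes this, even if time is measured from an origin that depends on $N$. A rise from a vanishingly small value to a fixed one takes a diverging time, and its mean exponent is asymptotically at most $\sqrt{2\pi\lambda}$.

As a function of $\lambda$, the violation of the conservation law in the infinite chain follows the static transition. By (9), $\Gamma$ tends to zero exactly when the largest static gap does.

## 7. Lifetime of sliding at weak coupling

Theorem 1 allows the strip of analyticity to start shrinking after a time of order $\lambda^{-1/2}$. At weak coupling it keeps a fixed width for much longer, and the chain does not slow down.

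We return to the infinite chain and take $v>0$. Let $\omega_j=|e^{ijq}-1|$ be the frequency of mode $j$. Assume that, for some $\gamma>0$ and $\tau\ge0$, for all integers $j$ and all signs,

$$
\omega_j\ge\frac\gamma{|j|}\ \ (j\ne0),\qquad 2v\ne\omega_2,\qquad
|v\pm\omega_j\pm\omega_{j+1}|\ge\frac{\gamma}{(1+|j|)\ln^\tau(2+|j|)} .\tag{19}
$$

The first condition holds for the golden mean and for every $l$ with bounded partial quotients. The last keeps $v$ away from the first-order parametric resonances [6,9], and for $j=0$ it implies $v\ne\omega_1$.

For any $\tau>1$, almost every $v$ satisfies the last two conditions with some $\gamma$, since the excluded intervals have total length $O(\gamma)$. Every $v>4$ satisfies them with $\tau=0$.

Write $U=\psi+f$, where $\psi=\theta+F_0(t)$ and $f$ has zero mean. The center-of-mass velocity, in angular units, is $V=\dot F_0$. We use the norms

$$
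|f|_\rho=\sum_j|f_j|e^{\rho|j|},\qquad |f|'_\rho=\sum_j|j|\,|f_j|e^{\rho|j|}.
$$

The first is submultiplicative, and the second obeys the Leibniz inequality.

**Theorem 4.** *Under (19) there are constants $c,C>0$ such that, for all sufficiently small $K$,*

$$
|f|_1+|\dot f|_1\le CK,\qquad |V-v|\le CK^2\qquad\text{for }\ 0\le t\le\frac{c}{K^2|\ln K|^\tau}.
$$

The proof combines two standard devices: a normal-form transformation [20] and a strip whose width decreases in time [15]. The Diophantine conditions ensure that the remainder costs only one power of $|j|$, which the shrinking strip absorbs. Constants below are independent of $K$.

*Proof.* We first remove the forced oscillation. Put $f=f_{\rm s}+g$, where

$$
f_{\rm s}=A_1\sin\psi+A_2\sin2\psi,\qquad
A_1=\frac K{\omega_1^2-v^2},\qquad A_2=\frac{KA_1}{2(\omega_2^2-4v^2)} .
$$

Set $a=\min(\omega_1/2,\,|v-\omega_1|/3)$ and $L=30/a$, and take $K<a/L$. For $j\ne0$ and $\sigma=\pm1$, define

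$$
\nu_j=\max(\omega_j,LK),\qquad z_j^\sigma=g_j-i\sigma\dot g_j/\nu_j ,
$$

and put $z_0^\sigma=0$. Norms of $z$ include a sum over $\sigma$. We have $g=(z^++z^-)/2$ and $|\dot g|_\rho\le|z|_\rho$.

Initially, the KAM theorem gives $|g|_2=O(K)$, while $\dot g=-v\,\partial_\theta f_{\rm s}$ contains only modes with $|j|\le2$. Hence $|z(0)|_2\le A_0K$ for some $A_0$. Assume for the moment that

$$
|z|_\rho\le(3A_0+3)K,\qquad 1\le\rho\le2 .\tag{20}
$$

*The equation for $z$.* Let $\langle\cdot\rangle$ denote the mean over $\theta$. Under (20), $\dot V=K\langle\sin(\psi+f)\rangle=O(K^2)$. Conservation of the GAM reads $v=V+\langle\dot f\,\partial_\theta f\rangle$, with $\dot f=V\partial_\theta f_{\rm s}+\dot g$. It gives $V-v=O(K^2)$. Therefore

$$
\ddot f_{\rm s}-\Delta f_{\rm s}=K\sin\psi+KA_1\sin\psi\cos\psi+O(K^3),
$$

where the error is a trigonometric polynomial of degree two. Expanding $\sin(\psi+f)$ to first order in $f$, we get for $j\ne0$

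$$
\ddot g_j+\omega_j^2g_j=K(g\cos\psi)_j+R_j,\qquad |R|'_\rho\le CK^2\,(K+|g|'_\rho).
$$

In terms of $z$ this becomes

$$
\dot z_j^\sigma-i\sigma\nu_jz_j^\sigma
=-\frac{i\sigma K}{4\nu_j}\sum_{r,\sigma'=\pm1}e^{irF_0}z_{j-r}^{\sigma'}+E_j^\sigma ,\tag{21}
$$

where $E_j^\sigma=-i\sigma\,[R_j+(\nu_j^2-\omega_j^2)g_j]/\nu_j$. Since $1/\nu_j\le|j|/\gamma$ and $0\le\nu_j^2-\omega_j^2\le L^2K^2$,

$$
|E|_\rho\le CK^2\,(K+|z|'_\rho).
$$

*The small divisors.* To each term of the sum in (21) with $j-r\ne0$, associate

$$
d=rv+\sigma'\nu_{j-r}-\sigma\nu_j .
$$

At most one of the three numbers $\nu_j$, $\nu_{j-r}$, $|d|$ is smaller than $a$. To see this, suppose that $\nu_j<a$. The triangle inequality gives $|\omega_{j-r}-\omega_1|\le\omega_j<a$. Hence $\nu_{j-r}=\omega_{j-r}\ge a$ and $|d|\ge|v-\omega_1|-2a\ge a$. The case $\nu_{j-r}<a$ is symmetric.

Put $\mu=K^2|\ln K|^\tau$. We claim that

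$$
\frac{K^2}{\nu_j\,\nu_{j-r}\max(|d|,LK)}\le C\mu|j| .\tag{22}
$$

If $|d|\ge a$, one of the two frequencies is at least $a$ and the other is at least $\gamma/(2|j|)$, so (22) holds. If $|d|<a$, both frequencies are at least $a$ and coincide with the corresponding $\omega$. For $|j|\le1/K$, (22) then follows from the last condition in (19). For $|j|>1/K$, it follows from $K^2/(LK)\le K^2|j|/L$.

*The normal form.* For $j\ne0$ define

$$
w_j^\sigma=z_j^\sigma+\sum_{r,\sigma'}b\,e^{irF_0}z_{j-r}^{\sigma'},\qquad
b=\begin{cases}\sigma K/(4\nu_jd),&|d|\ge LK,\\[2pt] 0,&|d|<LK,\end{cases}
$$

omitting terms with $j-r=0$. When $b\neq0$, both $\nu_j$ and $|d|$ are at least $LK$, and one of them is at least $a$. Thus $|b|\le1/(4aL)$.

Each component of $z$ enters at most four components of $w-z$. The weights of adjacent modes differ by a factor of at most $2e^2$ in either norm. The norm of $w-z$ is therefore at most $2e^2/(aL)<1/2$ times that of $z$, in both norms.

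The choice of $b$ cancels the terms of (21) with $|d|\ge LK$ and leaves

$$
\begin{aligned}
\dot w_j^\sigma-i\sigma\nu_jw_j^\sigma={}&E_j^\sigma-\frac{i\sigma K}{4\nu_j}\sum_{|d|<LK}e^{irF_0}z_{j-r}^{\sigma'}\\
&+\sum_{r,\sigma'}b\,e^{irF_0}\Big[ir(V-v)z_{j-r}^{\sigma'}+\big(\dot z_{j-r}^{\sigma'}-i\sigma'\nu_{j-r}z_{j-r}^{\sigma'}\big)\Big].
\end{aligned}
$$

By (22), the coefficients in the first sum are at most $C\mu|j|$. In the last parenthesis we substitute (21). This produces a bounded multiple of $E$, and terms with coefficients $|b|K/(4\nu_{j-r})\le C\mu|j|$, again by (22). Together with $V-v=O(K^2)$, these estimates give

$$
|\dot w-i\sigma\nu w|_\rho\le C_1\mu\,(K+|w|'_\rho).
$$

*The shrinking strip.* Choose $\rho=2-C_1\mu t$. Since the $\nu_j$ are real,

$$
\frac d{dt}|w|_\rho\le-C_1\mu|w|'_\rho+C_1\mu\,(K+|w|'_\rho)=C_1\mu K .
$$

For $t\le1/(C_1\mu)$ we obtain $|w|_\rho\le(\frac32A_0+1)K$, and hence $|z|_\rho\le(3A_0+2)K$. This is strictly better than (20).

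It remains to justify the continuation. Equation (3) is an ordinary differential equation in each algebra $|\cdot|_\rho$. A solution obeying (20) at some time therefore continues for a fixed further time in the strip of that moment. The primed norms in the later, narrower strips are then finite, and $|w|_\rho$ varies continuously. Thus (20) holds up to $t=1/(C_1\mu)$, where $\rho=1$. The bounds on $f$, $\dot f$ and $V$ follow. ∎

## 8. Conclusions

In the infinite undamped FK chain, the distinction between floating and pinned states is made by the ground state and is preserved by the motion. The GAM is conserved exactly when the static modulation function is continuous. Otherwise it decays from the start, with a coefficient given by the positive sum (16) over the gaps.

The breakdown seen in [9,10] for $\lambda<\lambda_c$ is therefore a finite-size crossover. Our results do not contradict the data at the sizes simulated there, but they exclude a finite limit for either critical time. Friction is a separate matter, since the center of mass can lose momentum to the phonon term in (4) while their sum stays fixed. Under the conditions (19), this loss remains $O(\lambda^2)$ for a time of order $\lambda^{-2}$, up to a logarithm.

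Theorems 3 and 4 give lower bounds only. We have not proved that the critical times grow no faster than $\ln N$, nor that the exponent $2$ in the lifetime is optimal for the ground-state initial condition.
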